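\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\gg{\mathfrak{g}}
\def\gp{\mathfrak{p}}
\def\gs{\mathfrak{s}}
\def\gu{\mathfrak{u}}
\def\ggl{\mathfrak{gl}}
\def\gsl{\mathfrak{sl}}
\def\gso{\mathfrak{so}}
\def\gsp{\mathfrak{sp}}
\def\gsu{\mathfrak{su}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Rank One Operators and Parabolic Subgroups\\ of Real Direct Limit Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
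\maketitle

\begin{abstract}
Dan-Cohen, Penkov and Wolf described the parabolic subalgebras and subgroups
of the classical real direct limit Lie groups in terms of generalized flags.
They derived their theorem from its complex counterpart, due to Dan-Cohen and
Penkov. We give a simpler derivation, based on one elementary formula for the
rank one operators that stabilize a taut couple of flags. It needs neither the
structure theory of the stabilizers nor the classification of the flags that
belong to a parabolic subalgebra of $\gso(\infty;\C)$.
\end{abstract}

\section{Introduction and Notation}\label{sec1}

Let $\gg_\C$ be one of the direct limit Lie algebras $\ggl(\infty;\C)$,
$\gsl(\infty;\C)$, $\gso(\infty;\C)$ and $\gsp(\infty;\C)$. Let $\gg_\R$ be a
real form of it, and let $G_\R\subset G_\C$ be the corresponding connected
groups. A subalgebra of $\gg_\C$ is \emph{parabolic} when it contains a
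maximal locally solvable subalgebra. A subalgebra $\gp_\R\subset\gg_\R$ is
\emph{parabolic} when $\gp_\C=\gp_\R\otimes\C$ is parabolic in $\gg_\C$.

The real forms are known from work of Baranov \cite{B}; see
\cite[Section 1]{DPW}. Each consists of finitary matrices over $\D=\R$, $\C$
or $\H$. It acts on the right $\D$--space $V_\R$ of finitary columns, and by
$x\cdot w=-wx$ on the left $\D$--space $W_\R$ of finitary rows. There are two
kinds. Below, $*$ stands for a nonnegative integer or $\infty$.
\medskip

\noindent\underline{Two defining representations.} These are the algebras
$\ggl(\infty;\D)$ and $\gsl(\infty;\D)$ with $\D=\R$ or $\H$.
\medskip

\noindent\underline{One defining representation.} These are
\[
\begin{array}{ll}
\gso(*,\infty)\text{ and }\gsp(\infty;\R), & \text{with }\D=\R,\\
\gu(*,\infty)\text{ and }\gsu(*,\infty), & \text{with }\D=\C,\\
\gsp(*,\infty)\text{ and }\gso^*(2\infty), & \text{with }\D=\H.
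\end{array}
\]
Each preserves a nondegenerate hermitian or skew--hermitian form $h$ on
$V_\R$, which we take to be conjugate--linear in the first variable and
hermitian if $\D=\C$. The map $v\mapsto h(v,\cdot)$ identifies $V_\R$ with
$W_\R$ as a real representation. In particular we place the unitary algebras
here, in agreement with their treatment in the proof of
\cite[Theorem 3.1]{DPW}.
\medskip

Our subject is that theorem of Dan-Cohen, Penkov and Wolf, restated below as
Theorem \ref{main}. Their proof starts from the complex classification
\cite{DP1} and asks which flags belong to a given complex parabolic subalgebra.
For $\ggl$, $\gsl$ and $\gsp$ they quote uniqueness from \cite{DP1}. For $\gso$
they prove that there are one or three flags \cite[Theorem 2.8]{DPW}, by
reconstructing three kinds of subspaces from a tensor formula for the
normalizer. This draws on further structure theory from \cite{DP1}. Five
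families of real forms are then examined in turn. The theorem is used in
\cite{W}, and we know of no other proof.

We keep the plan of descending from $\C$. The only result on parabolic
subalgebras that we quote is the complex classification, without its
uniqueness assertions.

In Section \ref{sec2} we recall that classification and prove a formula for
the rank one operators of square zero in a flag stabilizer (Lemma
\ref{rank-one}). It replaces all the structure theory and uniqueness theorems
just mentioned. For $\ggl$ and $\gsl$ it gives uniqueness in a few lines. For
$\gso$ and $\gsp$ we do not reconstruct the flag at all. We apply operators of
rank at most two to the conjugate of a single member, and find that a member
which is not real can be discarded. The general idea of reading a chain of
subspaces from rank one operators is classical for nest algebras \cite{R}.

In Section \ref{sec3} we translate between real and complex flags and deduce
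the theorem.

\section{Complex Flags and Their Stabilizers}\label{sec2}

\subsection{Taut Couples}

In this subsection and the next, $(\gg,V,W)$ is either $(\gg_\R,V_\R,W_\R)$,
or $\gg_\C$ with its spaces of finitary complex columns and rows. Subspaces are
taken over $\D$, where $\D=\C$ in the second case. Write
$\langle v,w\rangle=wv$ for the pairing, $\perp$ for annihilators, and
$\overline F=F^{\perp\perp}$ for the \emph{closure} of a subspace. The Lie
algebra $\ggl(\infty;\D)$ is spanned by the operators
$u\otimes w:v\mapsto u\langle v,w\rangle$.

A \emph{step} in a chain of subspaces is a pair of members $F'\subsetneq F''$
with no member between them. A chain $\cF$ is a \emph{generalized flag}
\cite{DiP} if each member belongs to a step and each vector $v\ne0$ lies in
$F''_v\setminus F'_v$ for a (necessarily unique) step $F'_v\subset F''_v$.
For a generalized flag $\cG$ in $W$ we write $G'_w\subset G''_w$.

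For nonzero $u$ and $w$, the operator $u\otimes w$ preserves every subspace
containing $u$, and it preserves any other subspace only by annihilating it.
The same holds in $W$ with the roles of $u$ and $w$ exchanged. Thus
\begin{equation}\label{stab}
u\otimes w\text{ stabilizes }\cF\iff w\perp F'_u,\qquad
u\otimes w\text{ stabilizes }\cG\iff u\perp G'_w.
\end{equation}

\begin{definition}[\cite{DP1}]
A generalized flag is \emph{semiclosed} if $\overline{F'}\in\{F',F''\}$ for
each step. Semiclosed generalized flags $\cF$ in $V$ and $\cG$ in $W$ form a
\emph{taut couple} if the annihilator of each member of either flag is
invariant under the $\ggl(\infty;\D)$--stabilizer of the other flag. When a
form identifies $V$ with $W$, the flag $\cF$ is \emph{self--taut} if it forms a
taut couple with its own image in $W$. We then identify $\cF$ with that couple.
\hfill$\diamondsuit$
\end{definition}

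A subspace $Z$ is a sum of members of $\cF$ (the empty sum being $0$) exactly
when $F''_v\subset Z$ for all nonzero $v\in Z$. Such a subspace is comparable
with every member of $\cF$, and $Z\subset F'_u$ whenever $u\notin Z$.

Over $\C$ the next lemma is contained in \cite[Proposition 3.3]{DP1}. We repeat
the short argument because we need it over $\R$ and $\H$ too.

\begin{lemma}\label{taut}
Two semiclosed generalized flags form a taut couple if and only if the
annihilator of each member of either flag is a sum of members of the other.
\end{lemma}

\begin{proof}
Sums of members are invariant, and annihilators are closed. By symmetry it
remains to show that a closed subspace $Z$, invariant under the
$\ggl(\infty;\D)$--stabilizer of $\cF$, contains $F''_v$ for each nonzero
$v\in Z$. If $v\notin\overline{F'_u}$, choose $w\perp F'_u$ with
$\langle v,w\rangle=1$. Then $u=(u\otimes w)v\in Z$ by \eqref{stab}. This
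applies to all nonzero $u\in F'_v$, and to all nonzero $u\in F''_v$ if $F'_v$
is closed. If $F'_v$ is not closed, then $F''_v=\overline{F'_v}\subset Z$.
\end{proof}

\subsection{Infinite Traces}

Let $\gs$ be the $\gg$--stabilizer of a taut couple. An element of $\gs$
induces an operator of finite rank on the quotient of each step of either flag.
Its traces on the infinite--dimensional quotients, computed over $\C$ if
$\D=\H$, are its \emph{infinite traces}. Let $\gs^-\subset\gs$ consist of the
elements whose infinite traces all vanish.

\begin{definition}
A subalgebra $\gp$ of $\gg$ is \emph{defined by infinite trace conditions} on
$\gs$ if $\gs^-\subset\gp\subset\gs$. We then say that the couple
\emph{belongs to} $\gp$. \hfill$\diamondsuit$
\end{definition}

Thus $\gp$ is cut out of $\gs$ by linear relations among the infinite traces
(real linear relations if $\gg=\gg_\R$). In the complex case $\gs$ and $\gs^-$
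are the algebras $\gp_+$ and $\gp_-$ of Dan-Cohen and Penkov; see the summary
in \cite[Section 2.2]{DP2}. Here is the part of their classification that we
use.

\begin{theorem}[{\cite[Theorems 5.6 and 6.6]{DP1}}]\label{complex}
A subalgebra of $\ggl(\infty;\C)$ or $\gsl(\infty;\C)$ is parabolic if and only
if some taut couple belongs to it. A subalgebra of $\gso(\infty;\C)$ or
$\gsp(\infty;\C)$ is parabolic if and only if some self--taut generalized flag
belongs to it.
\end{theorem}

On the stabilizer of a couple in the group, the determinants on the
infinite--dimensional quotients combine to a homomorphism $\delta$. The
preimages of subgroups under $\delta$ are said to be \emph{defined by infinite
determinant conditions}. As in the proof of \cite[Theorem 3.1]{DPW}, Lie
subgroups are considered through their Lie algebras, hence up to connected
components. A subgroup is \emph{parabolic} when its Lie algebra is.

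\subsection{Rank One Operators}

For the rest of this section the scalars are complex. If $S\subset W$ is a
subspace and $u\in V$, then
\begin{equation}\label{linalg}
(S\cap u^\perp)^\perp=S^\perp+\C u,
\end{equation}
because a functional on $S$ that vanishes on the kernel of $u$ is a multiple of
$u$. In particular, a closed subspace stays closed when a line is added to it.

\begin{lemma}\label{rank-one}
Let $(\cF,\cG)$ be a taut couple. For $0\ne u\in V$ put
\[
T(u)=\{w\in u^\perp\mid u\otimes w\text{ stabilizes }\cF\text{ and }\cG\}.
\]
Then $T(u)^\perp=\overline{F'_u}+\C u$. In particular
$T(u)^\perp\subset F''_u$.
\end{lemma}

\begin{proof}
Let $Y=(F'_u)^\perp$, and call a nonzero $w\in Y$ \emph{bad} if
$u\notin(G'_w)^\perp$. By \eqref{stab}, $T(u)$ consists of the vectors of
$Y\cap u^\perp$ that are not bad. If $w$ is bad, then Lemma \ref{taut} gives
$(G'_w)^\perp\subset F'_u$ and $G''_w\subset Y$, so
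\[
Y\subset\overline{G'_w}\subset G''_w\subset Y.
\]
Hence all bad vectors have the same step $S\subset Y$, and $\overline S=Y$.
If there are no bad vectors, put $S=Y$. In either case $S^\perp=Y^\perp$ and
$S\cap u^\perp\subset T(u)\subset Y\cap u^\perp$. Now apply \eqref{linalg}.
\end{proof}

The uniqueness theorem of \cite{DP1} for $\ggl$ and $\gsl$ follows at once.

\begin{corollary}\label{unique}
At most one taut couple belongs to a given subalgebra $\gp$ of
$\ggl(\infty;\C)$ or $\gsl(\infty;\C)$.
\end{corollary}

\begin{proof}
Let $(\cF,\cG)$ belong to $\gp$. If $w\perp u$ then $u\otimes w$ has square
zero, so all its traces vanish. Thus
$T(u)=\{w\in u^\perp\mid u\otimes w\in\gp\}$, and $K(u)=T(u)^\perp$ depends
only on $\gp$. If $u\in F'_v$ then
$K(u)\subset F''_u\subset F'_v\subsetneq K(v)$. If $u$ and $v$ have the same
step $F'\subset F''$, then $K(u)$ and $K(v)$ both equal $F''$ or both contain
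$F'$ as a hyperplane. So, for nonzero $u$ and $v$,
\[
u\in F'_v\iff K(u)\subsetneq K(v).
\]
Since also $u\in F''_v\iff v\notin F'_u$, this determines $\cF$. By symmetry
$\gp$ determines $\cG$.
\end{proof}

For $\gso$ and $\gsp$ we identify $W$ with $V$, so that the pairing is the
invariant bilinear form. The configuration $L\subset M\subset L^\perp$ that
emerges in the next proof is the one found in \cite[Theorem 2.8]{DPW}.

\begin{proposition}\label{discard}
Let a self--taut generalized flag $\cF$ belong to a subalgebra $\gp$ of
$\gso(\infty;\C)$ or $\gsp(\infty;\C)$. Let $J:V\to V$ be conjugate--linear,
with $J^2=\pm1$, $\langle Jv,Jw\rangle=\overline{\langle v,w\rangle}$ and
$J\gp J^{-1}=\gp$. Then the $J$--stable members of $\cF$ form a self--taut
generalized flag that also belongs to $\gp$.
\end{proposition}

\begin{proof}
Suppose that $M\in\cF$ and $JM\ne M$. As $J^2=\pm1$, neither of $M$, $JM$
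contains the other, and $L=M\cap JM$ and $E=M+JM$ are $J$--stable. Take any
$u\in M\setminus L$ and $v\in JM\setminus L$. For $w\in T(u)$, both
$u\otimes w$ and $w\otimes u$ have square zero and stabilize $\cF$, by
\eqref{stab}. So the skew--adjoint operator
$z\mapsto\langle z,w\rangle u-\langle u,z\rangle w$ lies in
$\gs^-\subset\gp$. Since $\gp$ preserves $JM$,
\begin{equation}\label{test}
\langle v,w\rangle u-\langle u,v\rangle w\in JM\qquad\text{for all }w\in T(u).
\end{equation}
By Lemma \ref{rank-one}, $T(u)^\perp\subset M$, so $\langle v,w\rangle\ne0$
for some $w\in T(u)$. As $u\notin JM$, we read from \eqref{test} that
\[
\langle u,v\rangle\ne0,\qquad\text{and then that}\qquad T(u)\subset E.
\]

These two facts locate $M$. The first holds for all choices of $u$ and $v$, so
the hyperplane $M\cap v^\perp$ of $M$ is contained in $L$ and hence equals
$L$. The vectors $v$ span $JM$, so $L\perp JM$, and applying $J$ gives
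$L\perp E$. The second fact gives $E^\perp\subset T(u)^\perp\subset M$, and
applying $J$ gives $E^\perp\subset L$. Thus $L=E^\perp$, and $E/L$ is a
nondegenerate plane. By \eqref{linalg}, $E$ is closed, so $E=L^\perp$. Now
$M/L$ and $M^\perp/L$ are lines in this plane. They are comparable by Lemma
\ref{taut}, so $M=M^\perp$. A chain has at most one member equal to its own
annihilator. Therefore every other member of $\cF$ is $J$--stable, and so is
contained in $L$ or contains $E$.

Both $L$ and $E$ are members of $\cF$. Indeed
$\overline{F'_u}\subset L\subset T(u)^\perp=\overline{F'_u}+\C u$ and
$u\notin L$, so $L=\overline{F'_u}$, which equals $F'_u$ by semiclosedness.
Then $E=L^\perp$ is a sum of members. One of them is not contained in $M$, and
that one equals $E$.

Deleting $M$ therefore replaces two steps by the single step $L\subset E$, with
$L$ closed. The result is a semiclosed generalized flag $\cF_0$ with the same
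infinite--dimensional quotients. It is self--taut by Lemma \ref{taut}: for
$F\in\cF_0$, the space $F^\perp$ is a $J$--stable sum of members of $\cF$, and
in such a sum $M$ may be replaced by $E$.

It remains to see that the stabilizer is unchanged. Since $u\perp M$ we have
$u\in T(u)$, and \eqref{test} with $w=u$ gives
$\langle v,u\rangle=\langle u,v\rangle\neq0$. So the form is symmetric. If
$x\in\gso(\infty;\C)$ preserves $L$ and $E$, then $xu\in E\cap u^\perp=M$, so
$x$ preserves $M=L+\C u$.
\end{proof}

\section{Real Parabolic Subalgebras and Subgroups}\label{sec3}

From now on $V$ and $W$ are the complex spaces of $\gg_\C$, and $\tau$ is the
conjugation of $\gg_\C$ with fixed point set $\gg_\R$.

\begin{theorem}[{\cite[Theorem 3.1]{DPW}}]\label{main}
The parabolic subalgebras of $\gg_\R$ are exactly the subalgebras defined by
infinite trace conditions on the $\gg_\R$--stabilizer of
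\begin{itemize}
\item[\rm(i)] a taut couple of $\D$--generalized flags in $V_\R$ and $W_\R$,
if $\gg_\R$ has two defining representations;
\item[\rm(ii)] a self--taut $\D$--generalized flag in $V_\R$, if $\gg_\R$ has
one defining representation.
\end{itemize}
The same holds for the parabolic subgroups of $G_\R$, with infinite determinant
conditions on the $G_\R$--stabilizers.
\end{theorem}

\begin{proof}
The complex spaces are obtained from the real ones in the usual way, and they
carry a conjugate--linear map $J$, as follows.
\begin{itemize}
\item If $\D=\R$, then $V=V_\R\otimes\C$, $W=W_\R\otimes\C$, and $J$ is complex
conjugation. A form $h$ is extended bilinearly.
\item If $\D=\H$, then $V$ and $W$ are $V_\R$ and $W_\R$ with scalars
restricted to $\C$, paired by the first component of $wv\in\C\oplus\C j$. Here
$Jv=vj$ and $Jw=j^{-1}w$. A form $h$ gives the complex linear identification
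$v\mapsto h(vj,\cdot)$ of $V$ with $W$, which commutes with $J$ and takes an
$\H$--subspace $F$ to $h(F,\cdot)$.
\item If $\D=\C$, then $V=V_\R$, $W=W_\R$, and $J$ interchanges $v\in V$ with
$h(v,\cdot)\in W$.
\end{itemize}
In each case $J^2=\pm1$, and $J$ conjugates the pairing and commutes with
$\gg_\R$. Hence $\tau(x)=JxJ^{-1}$ for $x\in\gg_\C$.

Call a complex taut couple $(\cF,\cG)$ \emph{real} if all its members are
$J$--stable (for $\D=\R,\H$), or if $\cG=J\cF$ (for $\D=\C$). The data in (i)
and (ii) are the same thing as real couples, required to be self--taut flags
when $\gg_\C$ is orthogonal or symplectic. For $\D=\C$ this is the definition.
For $\D=\R$ and $\D=\H$, the maps $F\mapsto F\otimes\C$ and $F\mapsto F$,
respectively, are bijections from $\D$--subspaces to $J$--stable complex
subspaces. They preserve inclusions, sums and annihilators; for $\H$, note that
$\C j$ contains no nonzero one--sided ideal. They also match generalized flags;
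for $\R$, the step of $a+ib$ is the highest step of its nonzero components $a$,
$b$. So they match taut couples, by Lemma \ref{taut}.

For a real couple, $J$ permutes the steps and conjugates the traces. Hence
$\gs_\C$ and $\gs^-_\C$ are $\tau$--stable. Their intersections with $\gg_\R$
are the algebras $\gs_\R$ and $\gs^-_\R$ of the corresponding $\D$--flags.
Thus, for any subalgebra $\gp_\R\subset\gg_\R$,
\[
\gs^-_\R\subset\gp_\R\subset\gs_\R\iff\gs^-_\C\subset\gp_\C\subset\gs_\C.
\]
By Theorem \ref{complex}, the subalgebras in (i) and (ii) are therefore
parabolic.

Conversely, let $\gp_\R$ be parabolic. Theorem \ref{complex} provides a taut
couple or a self--taut flag belonging to $\gp_\C=\tau(\gp_\C)$, and we need a
real one. For $\gso(\infty;\C)$ and $\gsp(\infty;\C)$, Proposition
\ref{discard} supplies it. For $\ggl(\infty;\C)$ and $\gsl(\infty;\C)$, the
image of the couple under $J$ also belongs to $\gp_\C$, so it is the same
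couple by Corollary \ref{unique}. If $\D=\C$ this says that $\cG=J\cF$.
Otherwise each member $F$ is comparable with $JF$, and as in \cite{DPW} the
relation $J^2=\pm1$ forces $JF=F$. This proves the theorem for subalgebras.

For the groups, write $\tr x$ for the family of infinite traces of
$x\in\gs_\R$. It is finitely supported on a countable set of steps, and
$\delta(\exp x)=\exp(\tr x)$. So a Lie subgroup defined by infinite determinant
conditions has its Lie algebra between $\gs^-_\R$ and $\gs_\R$. Conversely, any
subalgebra $\gp_\R$ between these two is the Lie algebra of
$\delta^{-1}(\exp\tr\gp_\R)$. Indeed, if $\exp(\R x)$ lies in that group, then
the line $\R\tr x$ lies in countably many cosets of $\tr\gp_\R$, which forces
$\tr x\in\tr\gp_\R$ and so $x\in\gp_\R$.
\end{proof}

\begin{remark}
The deletion in Proposition \ref{discard} does occur. Take
$\gg_\R=\gso(\infty,\infty)$, and write $V_\R$ as the orthogonal sum of a
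definite plane and a space $L_\R\oplus L'_\R$ with both summands isotropic. Let
$L=L_\R\otimes\C$, and let $M/L$ be one of the two isotropic lines of
$L^\perp/L$. The flag $0\subset L\subset M\subset L^\perp\subset V$ has
$\tau$--stable stabilizer, but $J$ interchanges the two lines.
\hfill$\diamondsuit$
\end{remark}

\begin{remark}
The deletion does not change the stabilizer in $G_\C$ either. An element of
$G_\C$ that preserves $L$ has reciprocal determinants on $L$ and $V/L^\perp$.
It therefore has determinant $1$ on $L^\perp/L$ and preserves both isotropic
lines. So if $P_\C\subset G_\C$ is defined by infinite determinant conditions
and has $\tau$--stable Lie algebra, then $G_\R\cap P_\C$, with all its
components, is defined by the same conditions on a $G_\R$--stabilizer as in
Theorem \ref{main}. \hfill$\diamondsuit$
\end{remark}

\end{document}
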